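# Amplifying horizon scale quantum noise with Love

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that quantum noise in the tidal Love number of a supermassive object can be inferred from an extreme mass ratio inspiral, as an excess over the statistical error. We show that the tide acts back on a fluctuating Love number, which changes both the method and its reach. In equilibrium, the noise makes the mean Love number drift during the inspiral. If the noise has the Hawking temperature, a standard deviation of $5\times10^{-39}$ gives one radian of dephasing, more than thirty orders of magnitude below the earlier threshold. We then solve, with an explicit error bound, the model of a surface with Gaussian Planck scale fluctuations and a logarithmic Love number. If the Love number is positive, the tide widens the gap above the horizon from a Planck length to meters, and the measured Love number gives the noise amplitude in closed form. If it is negative, the tide erases it. Finally, without assuming equilibrium during the inspiral, we prove that a single event cannot reveal the noise unless the mean Love number drifts.

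## I. Introduction

Gravitational waves (GWs) allow us to test whether massive dark objects are black holes (BHs). One diagnostic is the tidal Love number (TLN) $k$, which vanishes for the BHs of general relativity. For several exotic compact objects, $|k|$ scales as $1/\ln(r_H/\delta)$, where $\delta$ is the gap between the surface and the would-be horizon at $r_H$ [1]. A Planckian gap then gives $|k|\sim10^{-2}$, which may be observable with LISA [2].

Such a gap cannot be sharp. Ref. [3] argued that its quantum noise, $\sigma_\delta=a\ell_{pl}$ with $a=\mathcal O(1)$, limits the measurement, while Ref. [4] found this noise unimportant for model selection. Extreme mass ratio inspirals (EMRIs) are especially sensitive to the TLN of the primary [5], and Datta [6] proposed to use them to measure the noise itself. In that proposal $k$ becomes an operator, and its spread is read off as an excess over the statistical error. For a Planckian gap this requires $\sigma_k^{\rm Stat}\lesssim10^{-5}$–$10^{-4}$. Later Fisher analyses find errors of $10^{-3}$–$10^{-4}$ for rapidly spinning primaries, and smaller ones near extremality [7, 8].

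These works take the distribution of $k$ to be unaffected by the companion. We show that this fails for a TLN that is free to fluctuate, and obtain three results.

1. The noise produces a deterministic drift of $k$, which is a far more sensitive probe than the error bar.
2. For the logarithmic $\delta-k$ relation, the effect can be found in closed form.
3. The drift is the only signature of the noise available in one event.

The statistical tools are standard: the fluctuation–dissipation theorem [9], the Gibbs variational principle, and the work identity of Ref. [10]. Related uses include noise in the linear response of a BH [11], work fluctuations at horizons [12], and quantum corrections to the mean TLN [13]. The closest mechanism we know is that of Ref. [14], where a temperature-dependent tidal coupling generates a cubic response. Our concern is the noise of the TLN itself, including the regime where an expansion in the tidal field fails.

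Sec. II gives the phase for a varying TLN, and Sec. III introduces the back-reaction. Sec. IV relates noise to drift. In Sec. V we solve the $\delta-k$ model, and in Sec. VI we assess observability. Sec. VII drops the assumption of equilibrium, and Sec. VIII discusses limitations. Two proofs are given in the appendices.

## II. Tidal deformability

Let a body of mass $\mu$ follow a quasicircular orbit around a nonspinning primary of mass $M$, with $q=M/\mu\gg1$. We set $G=c=k_B=1$, so that $\hbar=\ell_{pl}^2$. As in Ref. [6], we work at leading post-Newtonian order and keep the TLN only in the phase $\psi_{TD}$, to first order. We write $v=(\pi Mf)^{1/3}$, $u=v^3$ and $r=M/v^2$, where $f$ is the GW frequency.

The tidal field and the induced quadrupole are [15]

$$
\mathcal E_{ij}=\frac{\mu}{r^3}(\delta_{ij}-3n_in_j),\qquad Q_{ij}=-\lambda\mathcal E_{ij},\qquad \lambda=\tfrac23kM^5 . \tag{1}
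$$

The induced moment multiplies the orbital quadrupole by $1+2kv^{10}$, and hence the flux by $1+4kv^{10}$. Terms containing time derivatives of $k$ are total derivatives at leading order and do not accumulate. The tidal correction to the orbital energy is smaller by $1/q$.

Energy balance therefore gives $\dot v=32v^9(1+4kv^{10})/(5qM)$. With the stationary phase relation $d^2\psi/df^2=2\pi/\dot f$, we find

$$
\frac{d^2\psi_{TD}}{du^2}=-\frac5{12}\,q\,u^{-1/3}\,k . \tag{2}
$$

Here $k$ may vary along the inspiral. For constant $k$ we recover $\psi_{TD}=-\tfrac38qkv^5$.

Our reference system has $M=10^6M_\odot$ and $\mu=10M_\odot$. It is observed from $v_0=0.3$ to the innermost stable circular orbit, $v_1=6^{-1/2}$, which takes about four years. Subscripts 0 and 1 on $u$, $v$ and $x$ (defined below) refer to these endpoints.

## III. Love in a strong tide

Following Ref. [6], we promote $k$ to an operator $\hat k$, keep Eq. (1) as an operator relation, and treat the tide as classical. A change of the tide does work $\tfrac12\hat Q_{ij}\,d\mathcal E_{ij}$ on the primary. Eq. (1) therefore fixes the interaction to be $-\tfrac14\hat\lambda\,\mathcal E_{ij}\mathcal E_{ij}$. Since $\mathcal E_{ij}\mathcal E_{ij}=6\mu^2/r^6$, the Hamiltonian of the primary is

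$$
\hat H=\hat H_0-x\hat k,\qquad x=\frac{\mu^2v^{12}}{M}. \tag{3}
$$

Here $\hat H_0$ describes the isolated object. The tide thus exerts a force $x$ conjugate to the TLN.

On quantum scales this force is very large. For the reference system, $x_0=9.5\times10^{36}\,$J and $x_1=3.8\times10^{38}\,$J, while the Planck energy is $E_{pl}=2\times10^9\,$J. In units of the Hawking temperature $T_H=\hbar/(8\pi M)$,

$$
\frac{x}{T_H}=\frac{8\pi\mu^2v^{12}}{\hbar}, \tag{4}
$$

which grows from $1.1\times10^{73}$ to $4.5\times10^{74}$ across the band. The moments of $\hat k$ must therefore be computed in the presence of the tide.

## IV. Measuring quantum noise through the drift

Suppose first that the primary relaxes quickly compared with the inspiral. Its state is then $\varrho_x\propto e^{-\hat H/T}$, where $T$ is its internal temperature. The ground state is the limit $T\to0$. Let $k(x)$ and $\sigma_k^2(x)$ be the mean and variance of $\hat k$ in this state.

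Use the eigenbasis of $\hat H$, with energies $E_n$ and Boltzmann weights $p_n$, and put $k_{mn}=\langle m|\hat k-k(x)|n\rangle$. Then

$$
\sigma_k^2=\sum_{mn}|k_{mn}|^2\,\frac{p_n+p_m}{2},\qquad 
\frac{dk}{dx}=\sum_{mn}|k_{mn}|^2\,\frac{p_n-p_m}{E_m-E_n}. \tag{5}
$$

The second expression is Kubo's formula [9], in which the last fraction means $p_n/T$ when $E_m=E_n$.

The ratio of corresponding terms in the two sums is $(\hbar\omega/2)\coth(\hbar\omega/2T)$, where $\hbar\omega=|E_m-E_n|$. It lies between $T$ and $T+\hbar\omega/2$. Let $\bar\omega$ be the mean of $\omega$, weighted by the terms of $\sigma_k^2$. Applying Jensen's inequality to the convex function $1/(T+\hbar\omega/2)$ gives

$$
\frac{dk}{dx}=\frac{\sigma_k^2}{\Theta},\qquad T\le\Theta\le T+\frac{\hbar\bar\omega}{2}. \tag{6}
$$

We call $\Theta$ the noise temperature. It equals $T$ for thermal noise and $\hbar\omega/2$ for the zero-point motion of one mode. If $M$ is the only scale, $\Theta$ is of order $\hbar/M$, like $T_H$. We also quote results for the extreme case $\Theta=E_{pl}$.

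Integrating over the band gives a sum rule,

$$
k(x_1)-k(x_0)=\int_{x_0}^{x_1}\frac{\sigma_k^2(x)}{\Theta(x)}\,dx . \tag{7}
$$

The left side is observable through Eq. (2). A single event thus measures the variance of the TLN, amplified by the factor $x/\Theta$.

Eq. (7) also shows that equilibrium noise cannot obstruct a measurement of $k$. If $k$ changes by less than unity and $\Theta=T_H$, the root mean square of $\sigma_k$ over $[x_0,x_1]$ is below $5\times10^{-38}$.

We will also need a bound that involves no variance. For any state $\varrho$, let $\Delta F(\varrho)\ge0$ be its free energy with respect to $\hat H_0$, measured from that of the isolated equilibrium state. The state $\varrho_x$ minimizes $\Delta F(\varrho)-x\,{\rm tr}\,\varrho\hat k$. Since $\Delta F(\varrho_x)\ge0$, it follows that

$$
k(x)\ \ge\ {\rm tr}\,\varrho\hat k-\frac{\Delta F(\varrho)}{x}\qquad\text{for every }\varrho . \tag{8}
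$$

An EMRI therefore sees the largest TLN that the primary can reach at a free energy cost small compared with $x$. This can be very different from the mean TLN of the isolated object.

## V. $\delta-k$ relation in a tidal field

We now turn to the fluctuating gap of Refs. [3, 6], and model its noise as Gaussian. Let $\hat H_0$ be any stable quadratic Hamiltonian, and let $\hat\delta-\bar\delta$ be a linear combination of its canonical variables. This covers zero-point motion, thermal motion and coupling to a harmonic bath.

In isolation, $\hat\delta$ has mean $\bar\delta=\mathcal O(\ell_{pl})\geq 0$ and standard deviation $\sigma_\delta=a\ell_{pl}$. A constant force $\mathcal F$ on $\hat\delta$ translates the equilibrium state rigidly. It shifts the mean by $C\mathcal F$ at a cost $\Delta F=C\mathcal F^2/2$. Eq. (6), applied to $\hat\delta$, gives the compliance

$$
C=\frac{a^2\ell_{pl}^2}{\Theta}=8\pi M\alpha^2,\qquad \alpha\equiv a\sqrt{T_H/\Theta}. \tag{9}
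$$

In this section $\Theta$ is the noise temperature of the isolated gap. We write $\hat k=\mathcal K(\hat\delta)$, and treat the two signs of $\mathcal K$ in turn.

### A. Positive Love number

The relation used in Refs. [3, 6] is

$$
\mathcal K(\delta)=\frac1{\ln(r_H/\delta)},\qquad \mathcal K'=\frac{\mathcal K^2}{\delta},\qquad \mathcal K''=-\frac{\mathcal K^2(1-2\mathcal K)}{\delta^2}. \tag{10}
$$

A Gaussian variable takes all real values, so $\mathcal K$ must be extended. We use Eq. (10) for $\sigma_\delta\le\delta\le r_He^{-2}$ and continue it by its tangent lines outside this range. The resulting function is increasing and concave.

The tidal force on the surface is $x\mathcal K'(\delta)$. It balances the restoring force at the solution $\delta_*$ of $\delta-\bar\delta=Cx\mathcal K'(\delta)$, which is unique by concavity. Within the range of Eq. (10), this reads

$$
\delta_*(\delta_*-\bar\delta)=Cxk_*^2,\qquad k_*=\mathcal K(\delta_*). \tag{11}
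$$

This classical balance controls the full quantum state. In Appendix A we prove that, whenever $\sigma_\delta\le\delta_*/100$ and $k_*\le1/10$,

$$
\big\langle|\hat\delta-\delta_*|\big\rangle\le5\sigma_\delta,\qquad 
\big\langle|\hat k-k_*|\big\rangle\le5k_*^2\,\frac{\sigma_\delta}{\delta_*}. \tag{12}
$$

The averages are taken in $\varrho_x$. The bounds hold at every temperature and involve no expansion in $x$.

Eq. (11) gives $\delta_*=k_*\sqrt{Cx}$, up to an additive error of at most $\bar\delta$. Dropping that error and the asterisks, and using $r_H=2M$, we obtain

$$
\delta=\sqrt{8\pi}\,\alpha\,k\,\mu v^6,\qquad 
\frac1k+\ln k=\ln\frac{q}{\sqrt{2\pi}\,\alpha\,v^6}. \tag{13}
$$

At fixed $\alpha$, Planck's constant has cancelled. The reason is that a surface which fluctuates by $\ell_{pl}$ at temperature $T_H$ has the classical compliance $8\pi M$. The tide therefore moves it by a classical distance.

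For the reference system, with $a=1$ and $\bar\delta=\ell_{pl}$, the values are as follows.

| Case | $k(v_0)$ | $k(v_1)$ | $\delta(v_1)$ |
|---|---|---|---|
| Back-reaction ignored | 0.0098 | 0.0098 | $1.6\times10^{-35}$ m |
| $\Theta=E_{pl}$ | 0.013 | 0.014 | $10^{-22}$ m |
| $\Theta=T_H$ | 0.048 | 0.053 | 18 m |

In the last row, Eq. (12) bounds the quantum correction to $k$ by $10^{-37}$.

Inverting Eq. (13) gives the noise amplitude in terms of measured quantities and $\Theta$:

$$
a=\sqrt{\frac{\Theta}{T_H}}\;\frac{q\,e^{-1/k}}{\sqrt{2\pi}\,k\,v^6}. \tag{14}
$$

Differentiating Eq. (13) gives a test of the model that contains no free parameter:

$$
\frac{dk}{d\ln v}=\frac{6k^2}{1-k}. \tag{15}
$$

### B. Negative Love number

For the wormhole, gravastar and mirror models of Refs. [1, 4], the logarithmic TLN is negative. The tidal force then points inward. Assume only that $-1\le\mathcal K\le0$, and that $\mathcal K=0$ for $\delta\le0$, where the object is a BH.

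For $x\ge\Theta$, put $n=\sqrt{2\ln(x/\Theta)}$. In Eq. (8), choose the translated Gaussian state centered at $\delta=-n\sigma_\delta$. Its cost is

$$
\Delta F=\frac{(\bar\delta+n\sigma_\delta)^2}{2C}=\frac\Theta2\Big(\frac{\bar\delta}{\sigma_\delta}+n\Big)^2 .
$$

In this state, the probability that $\delta>0$ is at most $e^{-n^2/2}=\Theta/x$. Hence

$$
|k(x)|\le\frac{\Theta}{x}\left[1+\frac12\left(\frac{\bar\delta}{\sigma_\delta}+\sqrt{2\ln\frac x\Theta}\right)^2\right]. \tag{16}
$$

For the reference system with $\bar\delta=\sigma_\delta$, this is below $10^{-70}$ if $\Theta=T_H$, and below $10^{-25}$ if $\Theta=E_{pl}$. The tide erases the TLN before the source enters the band.

### C. Dependence on the model

Eqs. (13)–(15) use the harmonic restoring force far beyond one standard deviation. The loss of the Planckian gap needs much less. For the positive relation, Eq. (8) allows $k$ to keep its Planckian value only if doubling the gap costs a free energy of about $xk^2\ln2$ or more. At $v_1$ this is $10^{25}E_{pl}$, whatever the form of $\hat H_0$.

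A rough estimate suggests that slow relaxation does not preserve the gap either. For overdamped motion, $\tau\dot\delta=\bar\delta-\delta+Cxk^2/\delta$. If $\tau\gg v/\dot v$, this gives $\delta^2\approx Cxk^2v/(2\tau\dot v)$. To keep $\delta\sim\sigma_\delta$, the time $\tau$ would have to exceed the inspiral time by a factor of order $k^2x/\Theta$. For $\Theta=T_H$ this factor is $10^{69}$ or more.

## VI. Observability

To compare with Ref. [6], we use its estimator, $\delta\phi=\int f\,(d^2\psi_{TD}/df^2)\,df$, and its threshold of one radian. Eq. (2) gives

$$
|\delta\phi|=\frac54\,q\left|\int_{v_0}^{v_1}k\,v^4\,dv\right| . \tag{17}
$$

For constant $k$ and the reference system, this is $223|k|$.

Suppose that $\sigma_k$ and $\Theta$ do not depend on $x$. This is exact when $\hat k$ is itself a linear variable of a harmonic system, and $\sigma_k$ is then also the noise of the isolated object. Eq. (6) gives $k=k(0)+\sigma_k^2x/\Theta$. The noise therefore adds

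$$
\psi_{\rm noise}=-\frac{15}{952}\,\frac{\mu\sigma_k^2}{\Theta}\,v^{17},\qquad 
|\delta\phi_{\rm noise}|=\frac5{68}\,\frac{\mu\sigma_k^2}{\Theta}\,\big(v_1^{17}-v_0^{17}\big). \tag{18}
$$

For the reference system, the dephasing reaches one radian at

$$
\sigma_k\simeq5\times10^{-39}\sqrt{\Theta/T_H}. \tag{19}
$$

The error-bar method needs $\sigma_k\gtrsim\sigma_k^{\rm Stat}$, and the most demanding value considered in Ref. [6] is $2.5\times10^{-5}$. Eq. (19) is lower by more than thirty-three orders of magnitude for $\Theta=T_H$, and by eleven for $\Theta=E_{pl}$.

Parameter correlations will raise the dephasing required for a detection. However, the threshold on $\sigma_k$ grows only as its square root, so demanding 100 radians costs one order of magnitude. If $\sigma_k$ depends on $x$, a null result constrains the variance in the band, through Eq. (7).

For the $\delta-k$ model with $\alpha=1$, Eq. (17) gives about 11 radians, compared with 2 radians when back-reaction is ignored. The drift within the band contributes about 0.7 radians. Propagating errors through Eq. (14) at $k=0.05$, with $q$ and $v$ taken as known, gives

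$$
\sigma^{\rm Stat}_{\ln\alpha}=\frac{1-k}{k^2}\,\sigma_k^{\rm Stat}\simeq380\,\sigma_k^{\rm Stat}. \tag{20}
$$

The corresponding factor for $\ln\delta$ in Refs. [3, 6] is $k^{-2}\simeq10^4$. Errors $\sigma_k^{\rm Stat}=10^{-3}$ and $10^{-4}$ would determine $\alpha$ to about 40% and 4%. These percentages are only indicative, because the forecasts of Refs. [7, 8] assume a spinning primary and a constant TLN.

## VII. Invalidity of the error-bar method

Out of equilibrium, one might hope for large fluctuations around a constant mean, as envisaged in Ref. [6]. We now show that one event cannot reveal such noise. No assumption is made about relaxation.

Let the primary, including any internal reservoir, have a Hilbert space of arbitrary finite dimension. It starts in the Gibbs state of $\hat H_0$ at temperature $T$, and $x(t)$ increases smoothly from zero. We assume that the spectrum of $\hat k$ lies in an interval of unit length, and define

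$$
\Lambda=\big\|[\hat k,\hat H_0]\big\| . \tag{21}
$$

The condition $\Lambda\le E_{pl}$ says only that the TLN changes by no more than unity per Planck time.

To define the history of the TLN in one event, we let $\hat k$ be weakly and continuously measured [16] at a rate $\gamma=g\dot x$. The constant $g>0$ sets the resolution. Let $\kappa(t)$ be the expectation of $\hat k$, conditioned on the initial energy level and on the measurement record. The waveform follows from Eq. (2) with $k=\kappa(t)$. Using the raw record in place of $\kappa$ leaves the final bound, Eq. (25), unchanged.

Let $\mathbb E$ denote the average over events, and define

$$
\kappa_0=\frac1{x_0}\int_0^{x_0}\kappa\,dx,\qquad D(t)=\mathbb E\kappa(t)-\mathbb E\kappa_0 . \tag{22}
$$

The random number $\kappa_0$ is fixed before the observation begins, and $D(t)$ is the drift of the mean TLN. In Appendix B we prove that, throughout the band,

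$$
D(t)\le\mathbb E|\kappa(t)-\kappa_0|\le D(t)+2\varepsilon(1+L), \tag{23}
$$

where

$$
\varepsilon=\frac T{x_0}+\frac1{\sqrt{gx_0}}+2g\Lambda,\qquad L=\ln\frac{x_1}{x_0}. \tag{24}
$$

Minimizing over $g$ gives $\varepsilon\simeq T/x_0+2.4(\Lambda/x_0)^{1/3}$. For the reference system this is $1.4\times10^{-9}$, even if $T=\Lambda=E_{pl}$. It stays below $10^{-6}$ over eight decades of $g$.

The reason for Eq. (23) is thermodynamic. If the TLN fell appreciably below its past average, macroscopic work would have been extracted from a thermal state. Its changes are therefore one-sided and cannot average to zero.

Now take any test whose false alarm probability is at most $p$ for every signal with a constant TLN, whatever its value, arrival time and phase. Assume Gaussian detector noise and signal-to-noise ratio $\rho$. Appendix B shows that the probability of a detection for our quantum object obeys

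$$
P\le p+\frac{\rho}{\sqrt{2\pi}}\Big[\psi_D+\varepsilon(1+L)\,qv_1^5\Big], \tag{25}
$$

where

$$
\psi_D=\frac5{12}\,q\int_{u_0}^{u_1}(u_1-u)\,u^{-1/3}D\,du \tag{26}
$$

is the phase accumulated by the mean drift. With the value of $\varepsilon$ above, the last term in the bracket is below $10^{-5}$ radians.

A comparison of observed and simulated error bars is a test of this kind. If the mean TLN is constant, then $\psi_D=0$, and every such test fires essentially at its false alarm rate. This holds however large the variance of $\hat k$ is, because the event contains only the single draw $\kappa_0$.

Such frozen noise remains accessible to a population analysis [17]. The sample variance of $N$ events has an error of about $\sqrt{2/N}\,(\sigma_k^{\rm Stat})^2$ when $\sigma_k\ll\sigma_k^{\rm Stat}$. One would therefore need $N\gtrsim2(\sigma_k^{\rm Stat}/\sigma_k)^4$ events.

## VIII. Discussion

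We have followed the operator relation between quadrupole and tide to its dynamical consequence, Eq. (3). If the TLN can relax, the tide converts its noise into a deterministic signal, and one EMRI reaches the level of Eq. (19). For a Gaussian Planckian gap, this signal is given by Eq. (13) when the TLN is positive, and disappears when it is negative. If the mean TLN does not drift, only a population can reveal the noise.

The quantity measured in equilibrium is a susceptibility, $\sigma_k^2/\Theta$ or $a^2/\Theta$. Converting it to a noise amplitude requires the noise temperature. Since $\Theta\ge T$, a detection gives a lower bound on the noise at a given $T$, whereas an upper bound also needs $\bar\omega$. Other nonlinear tides and environmental effects could imitate a drift, and Eq. (15) offers one way to test for this.

Our results concern the model of Eq. (3), which has three main limitations.

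- **The response is instantaneous**, as in Refs. [2–8]. For a reflecting cavity, the static logarithm requires $2\pi fr_H\ln(r_H/\delta)\ll1$. This fails in the late inspiral, where resonances matter [18]. Eq. (13) is thus the solution of the $\delta-k$ model, and is not a complete waveform for a particular exotic object.
- **The variables that set $\hat k$ are driven only by a classical tide, through Eq. (3).** Noise powered by tidal heating or accretion is not covered. We also measure $\delta$ from the instantaneous horizon radius. Absorbed energy shifts that radius, which is a separate threat to a Planckian gap [19].
- **The orbit is circular, the primary does not spin, and the phase is of leading order.** Our detectability statements rest on dephasing. We have not carried out parameter estimation with the new templates.

A natural next step is to compute $C$ in a microscopic model of the horizon. By Eq. (11), this one number would fix the TLN that LISA sees in the positive $\delta-k$ model.

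## Appendix A: Error bound for the displaced surface

Let $z=\delta/\delta_*-1$ and $s=\sigma_\delta/\delta_*\le1/100$. Define the amount by which $\mathcal K$ falls below its tangent at $\delta_*$,

$$
h=k_*+k_*^2z-\mathcal K(\delta). \tag{A1}
$$

This function is convex and nonnegative, and it vanishes at $z=0$.

We have $\hat H=\hat H_*+x\hat h$, where $\hat H_*=\hat H_0-x\mathcal K'(\delta_*)\hat\delta$ up to a constant. By Eq. (11), $z$ is Gaussian in the Gibbs state of $\hat H_*$, with mean zero and variance $s^2$. Denote averages in that state by $\langle\cdot\rangle_*$.

Let $F$ and $F_*$ be the free energies of $\hat H$ and $\hat H_*$. Using each Gibbs state as a trial state for the other Hamiltonian gives $F\le F_*+x\langle h\rangle_*$ and $F_*\le F-x\langle h\rangle$. Therefore

$$
\langle h\rangle\le\langle h\rangle_* . \tag{A2}
$$

For $|z|\le1/2$, Eq. (10) applies. Since $k_*\le1/10$, the ratio $\mathcal K/k_*=[1-k_*\ln(1+z)]^{-1}$ lies between 0.935 and 1.043. It follows that

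$$
0.3\,k_*^2\le\frac{d^2h}{dz^2}=\frac{\mathcal K^2(1-2\mathcal K)}{(1+z)^2}\le4.4\,k_*^2 . \tag{A3}
$$

Thus $0.15k_*^2z^2\le h\le2.2k_*^2z^2$ on this interval. Convexity extends the lower bound to all $z$:

$$
h\ge0.15\,k_*^2\,m(z),\qquad m(z)=\min(z^2,|z|/2). \tag{A4}
$$

Everywhere, $0\le\mathcal K'\le\mathcal K'(\sigma_\delta)\le k_*^2/\sigma_\delta$, so $h\le k_*^2|z|/s$. The Gaussian integral of $|z|$ over $|z|>1/2$ is $s\sqrt{2/\pi}\,e^{-1/(8s^2)}$. Hence

$$
\langle h\rangle_*\le k_*^2\big(2.2s^2+e^{-1/(8s^2)}\big)\le2.25\,k_*^2s^2 . \tag{A5}
$$

Eqs. (A2), (A4) and (A5) give $\langle m\rangle\le15s^2$. Since $|z|\le\sqrt m+2m$, we obtain

$$
\langle|z|\rangle\le\sqrt{15}\,s+30s^2\le4.2\,s .
$$

This is the first bound in Eq. (12). The second follows from $|\mathcal K-k_*|\le k_*^2|z|+h$, together with Eqs. (A2) and (A5).

## Appendix B: Fluctuations and drift

Draw an initial eigenstate $|n\rangle$ of $\hat H_0$, of energy $E_n$, with its Gibbs probability. The conditional state $\varrho$ and the record $Y$ obey [16]

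$$
d\varrho=-\frac i\hbar[\hat H,\varrho]\,dt-\frac\gamma2[\hat k,[\hat k,\varrho]]\,dt+\sqrt\gamma\,\big(\{\hat k,\varrho\}-2\kappa\varrho\big)\,dB, \tag{B1}
$$

$$
dY=\kappa\,dt+\frac{dB}{2\sqrt\gamma}, \tag{B2}
$$

where $B$ is a Wiener process. In this appendix, $\langle\cdot\rangle$ denotes the average in $\varrho$, and $y_-=\max(-y,0)$.

### 1. Energy cannot be extracted

Let $w=\langle\hat H_0\rangle-E_n$. Averaging Eq. (B1) over $B$ gives a linear evolution $\Phi_t$ that preserves the identity operator. Jensen's inequality, followed by the usual argument for the work identity [10], gives

$$
\mathbb E\,e^{-w/T}\le\sum_n\frac{{\rm tr}\big[e^{-\hat H_0/T}\,\Phi_t(|n\rangle\langle n|)\big]}{{\rm tr}\,e^{-\hat H_0/T}}=1 . \tag{B3}
$$

Since $w_-\le Te^{-w/T}$, we have $\mathbb Ew_-\le T$. At $T=0$ this is immediate, because $w\ge0$.

### 2. Energy balance in one event

Let $\bar\kappa=x^{-1}\int_0^x\kappa\,dx'$, and define

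$$
W=\int_0^t\dot x\,dY=x\bar\kappa+\xi,\qquad \hat Z=\hat H-E_n+W . \tag{B4}
$$

By Eq. (B2), $\xi$ has mean zero and variance $x/(4g)$. The operator $\hat Z$ measures the failure of energy balance, and we now show that it is small.

Put $\hat A=[\hat k,\hat H_0]$ and $\hat A_2=[\hat k,\hat A]$. Subtracting the midpoint of its spectrum from $\hat k$ leaves an operator of norm at most $1/2$. Hence $\|\hat A_2\|\le\|\hat A\|=\Lambda$.

By Itô's rule, the drift of $\langle\hat Z^2\rangle={\rm tr}\,\varrho\hat Z^2$ has three parts.

- The change of $\varrho$ gives $\gamma\langle\hat A^\dagger\hat A\rangle-\tfrac\gamma2\langle\{\hat Z,\hat A_2\}\rangle$. Here we used $[\hat H,\hat Z]=0$ and $[\hat k,[\hat k,\hat Z^2]]=\{\hat Z,\hat A_2\}+2\hat A^2$.
- The change of $\hat Z^2$ gives $-\dot x\langle\{\hat Z,\hat k\}\rangle+2\dot x\kappa\langle\hat Z\rangle+\dot x/(4g)$.
- The cross term gives $\dot x\langle\{\hat Z,\hat k\}\rangle-2\dot x\kappa\langle\hat Z\rangle$.

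The cross term cancels the first two terms of the second part. The stochastic integrals have mean zero, because $W$ has finite moments. With $\mathcal N^2=\mathbb E\langle\hat Z^2\rangle$, the Cauchy–Schwarz inequality gives

$$
\frac{d\mathcal N^2}{dx}\le\frac1{4g}+g\Lambda^2+g\Lambda\mathcal N,\qquad\mathcal N(0)=0 . \tag{B5}
$$

The maximum $\mathcal N_m$ of $\mathcal N$ on $[0,x]$ therefore obeys $\mathcal N_m^2\le x/(4g)+g\Lambda^2x+g\Lambda x\,\mathcal N_m$. For $gx\ge1$, this implies

$$
\mathcal N\le\tfrac12\sqrt{x/g}+2g\Lambda x . \tag{B6}
$$

### 3. Proof of Eq. (23)

Taking the conditional expectation of $\hat Z$ and rearranging gives

$$
x(\kappa-\bar\kappa)=w-\langle\hat Z\rangle+\xi . \tag{B7}
$$

We have $\mathbb Ew_-\le T$, $\mathbb E|\langle\hat Z\rangle|\le\mathcal N$ and $\mathbb E|\xi|\le\tfrac12\sqrt{x/g}$. Hence, for all $x\ge x_0$,

$$
\mathbb E(\kappa-\bar\kappa)_-\le\varepsilon . \tag{B8}
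$$

If $gx_0<1$, this bound is trivial, since then $\varepsilon>1\ge|\kappa-\bar\kappa|$.

Next, $d\bar\kappa/dx=(\kappa-\bar\kappa)/x$ and $\bar\kappa(x_0)=\kappa_0$. Therefore

$$
\kappa-\kappa_0=(\kappa-\bar\kappa)+\int_{x_0}^x(\kappa-\bar\kappa)\,\frac{dx'}{x'} , \tag{B9}
$$

which gives $\mathbb E(\kappa-\kappa_0)_-\le\varepsilon(1+L)$. Eq. (23) now follows from $|y|=y+2y_-$.

### 4. Proof of Eq. (25)

Fix a history. Compare its signal with the signal of constant TLN $\kappa_0$ that has the same phase and phase derivative at $u_0$. By Eq. (2), their phase difference $\Delta\psi$ satisfies

$$
\sup|\Delta\psi|\le\frac5{12}\,q\int_{u_0}^{u_1}(u_1-u)\,u^{-1/3}\,|\kappa-\kappa_0|\,du . \tag{B10}
$$

Using Eq. (23) and $\int_0^{u_1}(u_1-u)u^{-1/3}du=\tfrac9{10}v_1^5$, we find

$$
\mathbb E\sup|\Delta\psi|\le\psi_D+\tfrac34\,\varepsilon(1+L)\,qv_1^5 . \tag{B11}
$$

If the record $dY/dt$ replaces $\kappa$ in Eq. (2), then $d\psi_{TD}/du$ gains a noise term of mean zero. Since $x\propto u^4$, its variance is at most $(5q/12)^2\cdot3u^{4/3}/(64gx_0)$. Integrating its standard deviation over $u$ adds less than $0.06\,\varepsilon qv_1^5$ to Eq. (B11). In either case, $\mathbb E\sup|\Delta\psi|$ is bounded by the bracket in Eq. (25).

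The noise-weighted distance between the two signals is $d\le\rho\sup|\Delta\psi|$. In Gaussian noise, the probabilities that they assign to any outcome of a test differ by at most ${\rm erf}(d/\sqrt8)\le d/\sqrt{2\pi}$. The test fires with probability at most $p$ for the constant signal. Averaging over histories gives Eq. (25).
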